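\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\tilde D^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A Sharp Rearrangement Estimate for the Parabolic No-Sign Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $u$ and $v$ solve
$$
\Delta u-u_t=f\chi_{\{u\ne0\}},\qquad \Delta v-v_t=f,
$$
where $f$ may be unbounded. We bound the decreasing rearrangement of $(D^2u,u_t)$ by the Hardy average of that of $(D^2v,v_t)$. The $W^{2,1}_\infty$ theorem of Andersson, Lindgren and Shahgholian is a limiting case. We then determine exactly the rearrangement invariant norms in which $u$ inherits the regularity of $v$.

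The method also gives the $W^{2,1}_\infty$ estimate up to the parabolic boundary, and it applies to fully nonlinear equations with data of Dini mean oscillation.
\end{abstract}

\section{Introduction}
This paper compares, level set by level set, the derivatives $\D u=(D^2u,u_t)$ of a solution to the parabolic no-sign obstacle problem
\begin{equation}\label{main}
Hu:=\Delta u-u_t=f\chi_{\{u\ne0\}}\quad\text{in }Q_1^-
\end{equation}
with those of a solution to $Hv=f$. We write $Q_r^-=B_r\times(-r^2,0]$. A solution of \eqref{main} is a function $u\in L^1(Q_1^-)$ which lies in $W^{2,1}_1(Q_r^-)$ for all $r<1$ and satisfies the equation a.e. If $f\in L^q$ for some $q>1$, every integrable distributional solution is of this kind.

Two results on the inequality
\begin{equation}\label{Lq}
\|\D u\|_{L^q(Q_{1/2}^-)}\le C_q\big(\|u\|_{L^1(Q_1^-)}+\|\D v\|_{L^q(Q_1^-)}\big)
\end{equation}
are known. Calder\'on--Zygmund theory proves it for $1<q<\infty$, with a constant that grows like $q$. That argument treats $\{u\neq0\}$ as an arbitrary set, and for arbitrary sets the case $q=\infty$ is false. Nevertheless, the main theorem of Andersson, Lindgren and Shahgholian \cite{ALS} says that \eqref{Lq} holds for $q=\infty$.

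The problem is not linear, so the usual interpolation theorems do not join these two facts. If $\D v$ is unbounded, however mildly, the second says nothing and the first loses a logarithm. One is led to ask whether $u$ is as regular as $v$ at every level of integrability. Our main theorem answers this. In it $h^*$ denotes the decreasing rearrangement of $|h|$.

\begin{thm}\label{main1}
Let $u$ solve \eqref{main} with $f=Hv$, $v\in W^{2,1}_1(Q_1^-)$. Then, for $0<s\le|Q_1^-|$,
\begin{equation}\label{mainest}
\big(\chi_{Q_{1/2}^-}\D u\big)^*(s)\le C\Big(\|u\|_{L^1(Q_1^-)}+\frac1s\int_0^s(\D v)^*(y)\,dy\Big),
\end{equation}
where $C$ depends only on the dimension.
\end{thm}

For bounded $\D v$, letting $s\to0$ gives \cite[Theorem 1]{ALS}. In general, Hardy's inequality gives \eqref{Lq} with
$$
C_q=C(n)\frac{q}{q-1},\qquad 1<q\le\infty,
$$
so the growth in $q$ disappears. Consequently $\D v\in\exp(L^\gamma)$ implies $\D u\in\exp(L^\gamma)$ in $Q_{1/2}^-$, for every $\gamma>0$. Calder\'on--Zygmund theory only gives $\exp(L^{\gamma/(1+\gamma)})$. In particular, $\D u$ is exponentially integrable when $\D v$ is in parabolic BMO.

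The next theorem shows that \eqref{mainest} contains every estimate of this type that is true. The upper Boyd index is recalled in Section \ref{sec:spaces}. It equals $1/q$ for $L^q$, and $0$ for $\exp(L^\gamma)$.

\begin{thm}\label{main2}
Let $\B$ be a rearrangement invariant Banach function space on $Q_1^-$. There is a constant $C$ such that
\begin{equation}\label{Best}
\|\chi_{Q_{1/2}^-}\D u\|_{\B}\le C\big(\|u\|_{L^1(Q_1^-)}+\|\D v\|_{\B}\big)
\end{equation}
for all $u,v$ as in Theorem \ref{main1} if and only if the upper Boyd index of $\B$ is less than $1$.
\end{thm}

We now describe the earlier work. For constant $f$, the $W^{2,1}_\infty$ estimate was obtained by Caffarelli, Petrosyan and Shahgholian \cite{CPS} from a monotonicity formula. In \cite{ALSell} and \cite{ALS} that formula was replaced by a dichotomy: at each scale, either the mean of $\D u$ is bounded, or the density of the coincidence set $\Lambda=\{u=0\}$ drops by a fixed factor.

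Figalli and Shahgholian \cite{FSell,FS} saw that it is enough for $\D u$ to be bounded on the set where the equation fails, and they treated convex and concave fully nonlinear operators. Indrei and Minne \cite{IM} allowed the operator and the right hand side to be H\"older continuous in $(x,t)$. Magnani and Minne \cite{MM} treated sub-Laplacians. Recently De Philippis, Hirsch and Nahon \cite{DHN} used a dichotomy of the same type to prove an abstract $L^\infty$ theorem, with applications to vectorial and higher order Bernoulli problems. It concerns fields $\phi$ which, on each ball $B$, lie within $L^2$ distance $|B\cap\{\phi=0\}|^{1/2}$ of a regular field.

All of these are $L^\infty$ estimates for bounded data. To our knowledge, no estimate like \eqref{mainest} has been available. The survey \cite[Section 2.2]{FSsurvey} asks in general whether a function that solves an equation outside a set inherits the regularity it has on that set. Proposition \ref{caloricoff} and Theorem \ref{main3} below answer the parabolic version of this question when regularity is measured by the size of the second derivatives.

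The proof starts from the dichotomy of \cite{ALSell,ALS}, run through an excess decay inequality as in \cite{DHN}. For bounded data our key Proposition \ref{key} is a variant of those arguments. To explain what is new, put $W=\D(u-v)$, so that $W=-\D v$ on $\Lambda$. Fix a level, say $1$, and call $\Lambda\cap\{|W|>1\}$ the bad part of $\Lambda$. If the bad part is present, there is no BMO estimate and the density of $\Lambda$ need not decay. Summing the resulting errors over all scales produces a non-integrable kernel.

We therefore do not sum them. At a point where $|W|>3K$, with $K$ large, the typical size of $W$ on shrinking cylinders must cross the interval $[K,2K]$. It cannot do so while the decay lasts, so the decay fails at some scale. We show that at this single scale the bad part carries at least half of the mass of $\Lambda$. We also show that this mass controls the measure of $\{|W|>3K\}$ in a cylinder five times larger. Vitali's lemma then gives \eqref{mainest}. The use of stopping radii and coverings to estimate level sets is familiar from nonlinear Calder\'on--Zygmund theory \cite{CP,AM}. The use of a weak type $(1,1)$ bound inside an excess decay inequality is taken from Dong and Kim \cite{DK}.

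The argument does not need linearity. For $1\le p<\infty$ set
$$
\M_p(h,s)=\Big(\frac1s\int_0^sh^*(y)^p\,dy\Big)^{1/p}.
$$
Consider continuous operators $F(M,X)$, $X\in Q_1^-$, which are convex or concave in the symmetric matrix $M$ and satisfy, for some $\lambda>0$,
\begin{equation}\label{ell}
\lambda\operatorname{tr}N\le F(M+N,X)-F(M,X)\le\lambda^{-1}\operatorname{tr}N\quad(N\ge0),\qquad |F(0,X)|\le\lambda^{-1}.
\end{equation}

\begin{thm}\label{main3}
Let $p>n+1$, and let $F$ be as above and of $L^p$ Dini mean oscillation (Definition \ref{dmo}). Let $\Lambda\subset Q_1^-$ be any measurable set, and let $u\in W^{2,1}_p(Q_1^-)$ satisfy
$$
F(D^2u,X)-u_t=0\quad\text{a.e. in }Q_1^-\setminus\Lambda .
$$
Then, for $0<s\le|Q_1^-|$,
\begin{equation}\label{nonlinest}
\big(\chi_{Q_{1/2}^-}\D u\big)^*(s)\le C\big(1+\|u\|_{L^\infty(Q_1^-)}+\M_p(\chi_\Lambda\D u,s)\big),
\end{equation}
and, for $p+1\le q\le\infty$,
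\begin{equation}\label{nonlinLq}
\|\D u\|_{L^q(Q_{1/2}^-)}\le C\big(1+\|u\|_{L^\infty(Q_1^-)}+\|\D u\|_{L^q(\Lambda)}\big).
\end{equation}
The constant depends only on $n,p,\lambda$ and the moduli in Definition \ref{dmo}, and not on $q$.
\end{thm}

A right hand side $f$ is included by replacing $F$ with $F-f$. Thus already for $q=\infty$ the theorem extends the estimates of \cite{FS,IM} from H\"older data to data of Dini mean oscillation. For a linear operator $L=a_{ij}\partial_{ij}-\partial_t$ no continuity of $f$ is needed: if $Lu=f\chi_{\{u\ne0\}}$ and $Lv=f$, one applies the theorem to $u-v$.

Our last theorem reaches the parabolic boundary. The data are only required to be good enough for the heat equation itself.

\begin{thm}\label{main4}
Let $u,v\in W^{2,1}_2(Q_1^-)$. Assume that $u$ solves \eqref{main} with $f=Hv$, and that $u=v$ on $\partial_pQ_1^-$. Then
$$
\|\D u\|_{L^q(Q_1^-)}\le C\|\D v\|_{L^q(Q_1^-)}\qquad\text{for all }2\le q\le\infty,
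$$
where $C$ depends only on the dimension.
\end{thm}

The boundary estimates we know of concern constant $f$ and zero data on a flat boundary \cite{ASU}, or elliptic fully nonlinear equations with zero or $C^{2,\alpha}$ boundary data \cite{IM2,AMP}. We make no claims about the regularity of the free boundary.

\subsection{Notation and assumptions}
The following symbols are used:
$$
\begin{array}{ll}
X=(x,t),\quad |X|=\max(|x|,|t|^{1/2})&\text{- a point and its parabolic length}\\
Q_r(X)=\{Y\in\R^n\times(-\infty,0]:|Y-X|<r\}&\text{- a cylinder, cut off at time }0\\
\partial_pQ&\text{- the bottom and side of }Q\\
\mathcal S&\text{- pairs (symmetric matrix, number)}\\
\D u=(D^2u,u_t)\in\mathcal S&\text{- with the Euclidean norm}\\
W^{2,1}_p&\text{- functions with }u,\nabla u,\D u\in L^p\\
(h)_Q&\text{- the average of $h$ over }Q\\
\Gamma&\text{- the heat kernel, zero for }t\le 0
\end{array}
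$$
The centre of $Q_r(X)$ always has $t\le0$. These cylinders are thus the balls of a metric on $\R^n\times(-\infty,0]$, we have $Q_r(0)=Q_r^-$, and
\begin{equation}\label{volume}
|B_1|r^{n+2}\le|Q_r(X)|\le2|B_1|r^{n+2}.
\end{equation}
The gradient of a Sobolev function vanishes a.e. on each level set. Applying this to $u$ and to $\nabla u(\cdot,t)$, we see that $\D u=0$ a.e. in $\{u=0\}$.

\begin{definition}[Dini mean oscillation]\label{dmo}
A nondecreasing $\sigma\ge0$ is a Dini function if $\int_0^1\sigma(r)\frac{dr}r<\infty$. Put
$$
\beta(X,Y)=\sup_M\frac{|F(M,X)-F(M,Y)|}{1+|M|}.
$$
We say that $F$ has $L^p$ Dini mean oscillation if there are a Dini function $\sigma$ and a nondecreasing $\sigma_0$ with $\sigma_0(0^+)=0$ such that each cylinder $Q=Q_r(X)\subset Q_1^-$ contains a point $Y$ with
$$
\sup_Q\beta(\cdot,Y)\le\sigma_0(r),\qquad \big(\beta(\cdot,Y)^p\big)_Q^{1/p}\le\sigma(r).
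$$
\end{definition}
This is an $L^p$ version of the condition in \cite{DK}. Dini continuity implies it for every $p$.

\section{Function spaces and parabolic estimates}\label{sec:spaces}
This section collects the standard facts we need. For rearrangements we refer to \cite[Chapters 2 and 3]{BS}. By definition $h^*(s)=\inf\{\tau\geq 0:|\{|h|>\tau\}|\le s\}$. The function $\M_p(h,\cdot)$ is nonincreasing and dominates $h^*$. Hence
\begin{equation}\label{M1}
\|h\|_{L^p(Q_1^-)}\le|Q_1^-|^{1/p}\M_p(h,s)\qquad\text{for }0<s\le|Q_1^-|.
\end{equation}
If $\M_p(h,s)\le1$, then $|\{|h|>1\}|\le s$, and therefore
\begin{equation}\label{M2}
\int_{\{|h|>1\}}|h|^p\le s\,\M_p(h,s)^p.
\end{equation}

We identify a rearrangement invariant Banach function space $\B$ with its representation on $(0,|Q_1^-|)$. We write $\|h\|_\B=\|h^*\|_\B$ for any function $h$ on a Euclidean space with $|\{h\neq0\}|\le|Q_1^-|$. As in \cite{BS}, the norm has the Fatou property, and $L^\infty\subset\B\subset L^1$ continuously.

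\begin{definition}[Upper Boyd index]
For $L\ge1$ let $\delta_Lh(s)=h(s/L)$, $0<s<|Q_1^-|$. The norm of this operator on $\B$ satisfies $\|\delta_L\|\le L$. The upper Boyd index of $\B$ is
$$
\lim_{L\to\infty}\frac{\log\|\delta_L\|}{\log L}\in[0,1].
$$
\end{definition}

In the next three statements the constants do not depend on the centre $X$.

\begin{thm}[Estimates for the heat equation]\label{heat}\
\begin{enumerate}
\item If $\varphi\in C_c^\infty(\R^{n+1})$ and $\tau>0$, then $\tau|\{|\D(\Gamma*\varphi)|>\tau\}|\le C\|\varphi\|_{L^1}$.
\item If $Hh=0$ in the interior of $Q_1(X)$, then $h$ and its derivatives of order at most two are bounded in $Q_{3/4}(X)$ by $C\big((|h|^{1/2})_{Q_1(X)}\big)^2$.
\end{enumerate}
\end{thm}
The first part is the weak type estimate for parabolic singular integrals \cite{FR}. The second combines the local maximum principle, which holds with any positive exponent \cite[Chapter VII]{Lieb}, with the interior derivative estimates.

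\begin{thm}[Estimates for fully nonlinear equations]\label{fn}
Let $G=G(M)$ be convex or concave, satisfy \eqref{ell}, and have $G(0)=0$. Let $p>n+1$, $z\in W^{2,1}_p(Q_1(X))$ and $\varphi=G(D^2z)-z_t$. There are $\alpha\in(0,1)$ and $C$, depending only on $n,p,\lambda$, such that:
\begin{enumerate}
\item The problem $G(D^2h)=h_t$ in $Q_1(X)$, $h=z$ on $\partial_pQ_1(X)$, has a classical solution, continuous up to the boundary, and
$$\|h\|_{C^{2+\alpha,1+\alpha/2}(Q_{1/2}(X))}\le C\|z\|_{L^\infty(Q_1(X))}.$$
\item $\|z-h\|_{L^\infty(Q_1(X))}\le C\|\varphi\|_{L^p(Q_1(X))}$.
\item $\|\D z\|_{L^p(Q_{1/2}(X))}\le C\big(\|z\|_{L^\infty(Q_1(X))}+\|\varphi\|_{L^p(Q_1(X))}\big)$.
\end{enumerate}
\end{thm}
These are the Evans--Krylov theorem, the Aleksandrov--Krylov--Tso maximum principle and the interior $W^{2,1}_p$ estimate. See \cite{Wang}, \cite{CKS} and \cite[Chapters VII and XIV]{Lieb}.

\begin{lem}[Poincar\'e inequality]\label{poincare}
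Let $Q=Q_1(X)$ and $w\in W^{2,1}_p(Q)$, $1\le p<\infty$. There is an affine function $\ell(x)$ with $\|w-\ell\|_{L^p(Q)}\le C\|\D w\|_{L^p(Q)}$. If $p>n+1$, the same bound holds for $\|w-\ell\|_{L^\infty(Q)}$.
\end{lem}
\begin{proof}
Let $\pi$ be the $L^2$ projection onto affine functions on the spatial ball, applied at each time. It is bounded on $L^p$. The Poincar\'e inequality on time slices gives $\|w-\pi w\|_{L^p}\le C\|D^2w\|_{L^p}$. Let $\ell$ be the time average of $\pi w$. Since $\partial_t\pi w=\pi w_t$, we have $\|\pi w-\ell\|_{L^p}\le C\|w_t\|_{L^p}$. The last claim follows from the embedding $W^{2,1}_p\subset L^\infty$, valid for $p>(n+2)/2$.
\end{proof}

\section{The best constant $\Pi$ and two decay estimates}
Fix $1\le p<\infty$. For a cylinder $Q$ put
$$
[h]_Q=(|h|^p)_Q^{1/p}\quad\text{if }p>1,\qquad
[h]_Q=\sup_{\tau>0}\tau\frac{|\{|h|>\tau\}\cap Q|}{|Q|}\quad\text{if }p=1.
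$$
In both cases $[h]_Q\le(|h|^p)_Q^{1/p}$, and $[P]_Q=|P|$ for a constant $P$. Moreover
\begin{gather}
[h_1+h_2]_Q\le2[h_1]_Q+2[h_2]_Q,\qquad [h]_{Q'}\le\frac{|Q|}{|Q'|}[h]_Q\quad(Q'\subset Q),\label{quasi}\\
|\{|h|>\tau\}\cap Q|\le\tau^{-p}[h]_Q^p|Q|.\label{cheb}
\end{gather}
Integrating \eqref{cheb} gives $\big((|h|^{1/2})_Q\big)^2\le4[h]_Q$.

\begin{definition}
For $W\in L^p(Q_r(X);\mathcal S)$, let $\Pi(r,X)\in\mathcal S$ be a minimizer of $P\mapsto[W-P]_{Q_r(X)}$, and put
$$
E(r,X)=[W-\Pi(r,X)]_{Q_r(X)},\qquad S(r,X)=|\Pi(r,X)|.
$$
\end{definition}
A minimizer exists because the functional is lower semicontinuous and coercive. Any choice will do.

\begin{lem}\label{Piprop}
Let $0<\theta<1$. Then
\begin{enumerate}
\item $|\Pi(r,X)-P|\le4[W-P]_{Q_r(X)}$ for every $P\in\mathcal S$,
\item $|\Pi(\theta r,X)-\Pi(r,X)|\le8\theta^{-(n+2)}E(r,X)$,
\item $\Pi(r,X)\to W(X)$ as $r\to0$, for a.e. $X$.
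\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{quasi} and minimality, $|\Pi-P|\le2[W-\Pi]+2[W-P]\le4[W-P]$. The second claim is the first one on $Q_{\theta r}(X)$ with $P=\Pi(r,X)$, combined with \eqref{volume} and \eqref{quasi}. For the third, take $P=W(X)$ and use Lebesgue's differentiation theorem.
\end{proof}

\begin{lem}\label{heatdecay}
Let $p=1$ and $Q=Q_r(X)$. Let $w\in L^1(Q)$ be locally in $W^{2,1}_1$ in the interior of $Q$, with $Hw\in L^1(Q)$, and let $W=\D w$. Then
\begin{equation}\label{heatstart}
[W]_{Q_{3r/4}(X)}\le C\big(r^{-2}(|w|)_Q+(|Hw|)_Q\big).
\end{equation}
If also $W\in L^1(Q)$, then for $0<\theta\le1/5$
\begin{equation}\label{heatstep}
E(\theta r,X)\le C\theta E(r,X)+C_\theta(|Hw|)_Q.
\end{equation}
Here $C=C(n)$ and $C_\theta=C(n,\theta)$.
\end{lem}
\begin{proof}
By scaling, take $r=1$. Let $z=-\Gamma*(\chi_QHw)$. Then $h=w-z$ is caloric in the interior of $Q$, so $z$ is locally in $W^{2,1}_1$ there. Apply Theorem \ref{heat}(1) to mollifications of $\chi_QHw$ and use Fatou's lemma. Together with the local integrability of $\Gamma$, this gives
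$$
(|z|)_Q+[\D z]_Q\le C(|Hw|)_Q.
$$
Theorem \ref{heat}(2), applied to $h$, now yields \eqref{heatstart}.

Next apply Theorem \ref{heat}(2) to the caloric function $\D h-\Pi(1,X)$. Its oscillation on $Q_\theta(X)$ is at most
$$
C\theta[\D h-\Pi(1,X)]_Q\le C\theta\big(E(1,X)+(|Hw|)_Q\big).
$$
Since $[\D z]_{Q_\theta(X)}\le C_\theta(|Hw|)_Q$, we obtain \eqref{heatstep}.
\end{proof}

\begin{lem}\label{fndecay}
Let $p>n+1$, and let $G=G(M)$ be convex or concave and satisfy \eqref{ell}. If $u\in W^{2,1}_p(Q_r(X))$ and $W=\D u$, then for $0<\theta\le1/5$
$$
E(\theta r,X)\le C\theta^\alpha E(r,X)+C_\theta[G(D^2u)-u_t]_{Q_r(X)}.
$$
Here $C=C(n,p,\lambda)$, and $C_\theta$ depends also on $\theta$.
\end{lem}
\begin{proof}
Take $r=1$ and $X=(x^0,t^0)$. Write $Q=Q_1(X)$, $E=E(1,X)$, $\Pi(1,X)=(M,b)$ and $\varphi=G(D^2u)-u_t$. By Lemma \ref{poincare} there is a polynomial $P$ with $\D P=(M,b)$ and $\|u-P\|_{L^\infty(Q)}\le CE$. The number $c=G(M)-b$ satisfies $|c-\varphi|\le C|W-(M,b)|$, so $|c|\le CE+[\varphi]_Q$. Put
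$$
z=u-P-c(t-t^0),\qquad G_1(N)=G(M+N)-G(M).
$$
Then $G_1(D^2z)-z_t=\varphi$ and $\|z\|_{L^\infty(Q)}\le C(E+[\varphi]_Q)$.

Let $h$ be given by Theorem \ref{fn} for $G_1$ and $z$. Let $T$ be its Taylor polynomial at $X$ of parabolic degree two. Then $G_1(D^2T)=T_t$, and parts (1) and (2) of that theorem give
$$
\|z-T\|_{L^\infty(Q_{2\theta}(X))}\le C\theta^{2+\alpha}E+C[\varphi]_Q.
$$
With $G_2(N)=G_1(D^2T+N)-G_1(D^2T)$ we have $G_2(D^2(z-T))-(z-T)_t=\varphi$. Part (3), rescaled to $Q_{2\theta}(X)$, gives
$$
[\D(z-T)]_{Q_\theta(X)}\le C\theta^\alpha E+C_\theta[\varphi]_Q.
$$
Since $\D(z-T)$ differs from $W$ by a constant, the lemma follows.
\end{proof}

\section{The key proposition}
No equation appears in this section. All the estimates stated in the introduction come from the following statement about one function and one set.

\begin{prop}\label{key}
Let $1\le p<\infty$, $0<\theta\le1/5$, $0<r_*\le1/4$, $A\ge1$, $\kappa\ge0$, and let $\sigma$ be a Dini function. Let $W\in L^p(Q_{3/4}^-;\mathcal S)$ and let $\Lambda\subset Q_{3/4}^-$ be measurable. Assume that, for all $X\in Q_{1/2}^-$ and $r\le r_*$,
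\begin{equation}\label{hyp}
E(\theta r,X)\le\frac14E(r,X)+A\big(\chi_\Lambda\max(\kappa,|W|)^p\big)_{Q_r(X)}^{1/p}+\sigma(r)\big(\kappa+S(r,X)\big).
\end{equation}
Then, for $0<s\le|Q_1^-|$,
\begin{equation}\label{concl}
\big(\chi_{Q_{1/2}^-}W\big)^*(s)\le C\big(\kappa+[W]_{Q_{3/4}^-}+\M_p(\chi_\Lambda W,s)\big),
\end{equation}
where $C$ depends only on $n,\theta,r_*,A$ and $\sigma$.
\end{prop}

\begin{proof}
{\bf Step 1: Normalization.} Put
$$
D=2\theta^{-(n+2)},\qquad K=128AD.
$$
Since $\sigma$ is a Dini function, we can fix $r_0\le r_*$ so that the numbers $\sigma_k=\sigma(\theta^kr_0)$ satisfy
\begin{equation}\label{sum}
3K\sum_{k\ge0}\sigma_k\le1.
\end{equation}
Let $\e=\min(1/D,\,r_0^{n+2}/4)$ and fix $s$. If the right hand side of \eqref{concl} vanishes, then $W=0$. Otherwise we multiply $W$ and $\kappa$ by one constant, which preserves \eqref{hyp}, to arrange that
$$
\kappa+[W]_{Q_{3/4}^-}+\M_p(\chi_\Lambda W,s)=\e.
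$$
It suffices to prove that
\begin{equation}\label{goal}
|Z|\le s,\qquad\text{where }Z=\{|W|>3K\}\cap Q_{1/2}^-.
\end{equation}
Indeed, this gives \eqref{concl} with $C=3K/\e$.

Define two finite measures by
$$
d\mu=\chi_\Lambda\max(1,|W|)^p\,dX,\qquad d\nu=\chi_{\Lambda\cap\{|W|>1\}}|W|^p\,dX.
$$
For every measurable $Q\subset Q_{3/4}^-$,
\begin{equation}\label{split}
\mu(Q)=|\Lambda\cap\{|W|\le1\}\cap Q|+\nu(Q),
\end{equation}
and by \eqref{M2}
\begin{equation}\label{numass}
\nu(Q_{3/4}^-)\le\e s.
\end{equation}

Given $X\in Q_{1/2}^-$, write $Q^k=Q_{\theta^kr_0}(X)\subset Q_{3/4}^-$ and
$$
E_k=E(\theta^kr_0,X),\qquad S_k=S(\theta^kr_0,X),\qquad m_k=\Big(\frac{\mu(Q^k)}{|Q^k|}\Big)^{1/p}.
$$
We have $|Q^k|\le D|Q^{k+1}|$. From \eqref{hyp}, $\kappa\le1$ and Lemma \ref{Piprop}(2),
\begin{equation}\label{rec}
E_{k+1}\le\tfrac14E_k+Am_k+\sigma_k(1+S_k),\qquad |S_{k+1}-S_k|\le4DE_k.
\end{equation}
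By the choice of $\e$, both $[W]_{Q^0}$ and $\nu(Q^0)/|Q^0|$ are at most $1/4$. Lemma \ref{Piprop}(1) with $P=0$ and \eqref{split} then give
\begin{equation}\label{start}
E_0\le1,\qquad S_0\le1,\qquad m_0\le2.
\end{equation}

\noindent{\bf Step 2: Selection of one scale.} We claim that for a.e. $X\in Z$ there is $k\ge0$ such that
\begin{equation}\label{claim}
|Z\cap Q^k|\le D\,\nu(Q^{k+1}).
\end{equation}
By Lemma \ref{Piprop}(3) we may assume that $S_k\to|W(X)|>3K$. So there is a first index $J$ with
$$
m_J>2\quad\text{or}\quad S_J>2K,
$$
and $J\ge1$ by \eqref{start}. If $m_J>2$, then \eqref{split} gives $\nu(Q^J)\ge\mu(Q^J)-|Q^J|\ge|Q^J|$, and \eqref{claim} holds with $k=J-1$.

Assume from now on that $S_J>2K$. For $k<J$ we have $m_k\le2$ and $1+S_k\le3K$. Hence $E_{k+1}\le\frac14E_k+3A$ by \eqref{sum} and \eqref{rec}, and by induction
$$
E_k\le4A\qquad\text{for }k\le J.
$$
Let $j$ be the last index below $J$ with $S_j\le K$. Then $S_j\ge S_{j+1}-16AD\ge K/2$, so that
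\begin{equation}\label{band}
K/2\le S_k\le2K\qquad\text{for }j\le k<J.
\end{equation}

We show next that
\begin{equation}\label{stop}
E_k<16A\,m_{k+1}\qquad\text{for some $k$ with }j\le k<J.
\end{equation}
Suppose not, and put $\Phi_k=E_k+4Am_k$. For $j\le k<J$, \eqref{rec} gives
$$
\Phi_{k+1}\le\tfrac14E_k+Am_k+3K\sigma_k+\tfrac14E_k\le\tfrac12\Phi_k+3K\sigma_k.
$$
Since $\Phi_j\le12A$, summing and using \eqref{sum} yields $\sum_{k=j}^J\Phi_k\le2(12A+1)\le26A$. But then
$$
K<S_J-S_j\le4D\sum_{k=j}^{J-1}E_k\le104AD<K,
$$
which is absurd. This proves \eqref{stop}.

Take $k$ as in \eqref{stop}. By \eqref{band}, we have $|W-\Pi(\theta^kr_0,X)|>K/4$ both where $|W|\le1$ and where $|W|>3K$. Therefore \eqref{cheb} and \eqref{stop} give
\begin{equation}\label{both}
\begin{split}
|\{|W|\le1\}\cap Q^k|+|Z\cap Q^k|&\le\Big(\frac{4E_k}K\Big)^p|Q^k|\\
&\le\Big(\frac{64A}K\Big)^pD\,\mu(Q^{k+1})\le\frac12\mu(Q^{k+1}).
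\end{split}
\end{equation}
We use this twice. The bound on the first term, inserted in \eqref{split}, gives $\mu(Q^{k+1})\le\frac12\mu(Q^{k+1})+\nu(Q^{k+1})$, that is, $\frac12\mu(Q^{k+1})\le\nu(Q^{k+1})$. The bound on the second term then gives \eqref{claim}.

\noindent{\bf Step 3: Covering.} The cylinders $Q^{k+1}$ selected in Step 2 cover almost all of $Z$. They are metric balls of bounded radii. By Vitali's lemma there is a countable disjoint subfamily whose fivefold enlargements cover almost all of $Z$. Since $\theta\le1/5$, the enlargement of $Q^{k+1}$ lies in the concentric cylinder $Q^k$. Summing \eqref{claim} over the subfamily and using \eqref{numass}, we get
$$
|Z|\le D\,\nu(Q_{3/4}^-)\le D\e s\le s.
$$
This is \eqref{goal}.
\end{proof}

\section{Proof of the main result}
We first prove the estimate for a function that is caloric outside an arbitrary set.

\begin{prop}\label{caloricoff}
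Let $w\in L^1(Q_1^-)$ lie in $W^{2,1}_1(Q_r^-)$ for all $r<1$. Assume that $Hw=0$ a.e. outside a measurable set $\Lambda\subset Q_1^-$. Then, for $0<s\le|Q_1^-|$,
$$
\big(\chi_{Q_{1/2}^-}\D w\big)^*(s)\le C(n)\big(\|w\|_{L^1(Q_1^-)}+\M_1(\chi_\Lambda\D w,s)\big).
$$
\end{prop}
\begin{proof}
Let $W=\D w$ and assume that the right hand side is finite. We have $|Hw|\le\sqrt{n+1}\,\chi_\Lambda|W|$. Choose $\theta=\theta(n)\le1/5$ so that $C\theta\le1/4$ in \eqref{heatstep}. Then \eqref{hyp} holds for the set $\Lambda\cap Q_{3/4}^-$, with $p=1$, $\kappa=0$, $\sigma=0$, $r_*=1/4$ and $A=A(n)$. By \eqref{heatstart} and \eqref{M1},
$$
[W]_{Q_{3/4}^-}\le C\big(\|w\|_{L^1(Q_1^-)}+\M_1(\chi_\Lambda W,s)\big).
$$
Now apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Subtracting an affine function of $x$ from $v$ changes neither $f$ nor $\D v$. By Lemma \ref{poincare} and \eqref{M1} we may thus assume that $\|v\|_{L^1(Q_1^-)}\le C\M_1(\D v,s)$ for all $s\le|Q_1^-|$.

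Let $w=u-v$ and $\Lambda=\{u=0\}$. Then $Hw=0$ a.e. outside $\Lambda$, and $\D w=-\D v$ a.e. in $\Lambda$. Proposition \ref{caloricoff} gives
\begin{align*}
\big(\chi_{Q_{1/2}^-}\D u\big)^*(s)&\le\big(\chi_{Q_{1/2}^-}\D w\big)^*(s/2)+(\D v)^*(s/2)\\
&\le C\big(\|u\|_{L^1(Q_1^-)}+\M_1(\D v,s/2)\big).
\end{align*}
Since $\M_1(\D v,s/2)\le2\M_1(\D v,s)$, this is \eqref{mainest}.
\end{proof}

\section{Sharpness of the estimate}
The necessity in Theorem \ref{main2} is proved by superposing many small copies of a truncated heat kernel. For $R>1$ let
$$
\psi_R(y)=\min(1,1/y)\chi_{(0,R)}(y).
$$

\begin{lem}\label{block}
Let $\rho\ge8$ and $R=\rho^{n+2}$. There are $u_0,v_0\in C_c^\infty(\{|X|<\rho\})$ with $Hu_0=(Hv_0)\chi_{\{u_0\ne0\}}$ a.e. in $\R^{n+1}$, such that
\begin{gather}
|\D v_0|\le C\big(\chi_{\{|X|<1\}}+R^{-1}\chi_{\{|X|<\rho\}}\big),\label{vblock}\\
|\{|\D u_0|>c\tau\}|\ge c\,|\{\psi_R>\tau\}|\qquad\text{for all }\tau>0.\label{ublock}
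\end{gather}
The constants $c,C>0$ depend only on $n$.
\end{lem}
\begin{proof}
Take $\phi\in C_c^\infty(\{|X|<1\})$ with $\phi=1$ for $|X|\le1/2$, and put $\phi_r(x,t)=\phi(x/r,t/r^2)$. Define
$$
u_0=\Gamma(\phi_{\rho/2}-\phi_1),\qquad v_0=-\Gamma(\phi_1-\phi_{1/2})-\Gamma(\phi_\rho-\phi_{\rho/2}).
$$
The set $\{u_0\ne0\}$ lies in $\{1/2<|X|<\rho/2\}$. There $u_0-v_0=\Gamma(\phi_\rho-\phi_{1/2})=\Gamma$ is caloric. Since $Hu_0=0$ a.e. in $\{u_0=0\}$, the equation holds. The bound \eqref{vblock} follows because $\Gamma$ is parabolically homogeneous of degree $-n$ and smooth away from the origin.

By the same homogeneity, $|\D\Gamma|\ge c|X|^{-(n+2)}$ on a nonempty open set $U$ that is invariant under parabolic dilations. For $\tau\ge1$ the right hand side of \eqref{ublock} is zero. For $\tau<1$ we have $|\{\psi_R>\tau\}|=b^{n+2}$, where $b=\min(\rho,\tau^{-1/(n+2)})\ge1$. The set
$$U\cap\{1<|X|<\max(2,b/4)\}$$
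has measure at least $cb^{n+2}$. On it $u_0=\Gamma$, and so $|\D u_0|>cb^{-(n+2)}\ge c\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
{\bf Step 1: Sufficiency.} We have $\M_1(h,s)=\int_0^1h^*(sy)\,dy$. By Minkowski's inequality,
$$
\|\M_1(h,\cdot)\|_\B\le\|h\|_\B\int_0^1\|\delta_{1/y}\|\,dy.
$$
The integral is finite if the upper index is less than $1$. Taking norms in \eqref{mainest} gives \eqref{Best}.

\noindent{\bf Step 2: Testing the estimate.} Assume \eqref{Best}, and write $(h\otimes\psi)(\xi,y)=h(\xi)\psi(y)$. We claim that there are $c_1,C_1>0$ such that, for all $R\ge8^{n+2}$,
\begin{equation}\label{tensor}
\|h\otimes\psi_R\|_\B\le C_1\|h\|_\B\qquad\text{whenever }|\{h\ne0\}|\le c_1/R.
\end{equation}
By the Fatou property we may take $h$ simple and nonnegative. Let $a_1,\dots,a_l$ be the measures of the sets on which it takes its positive values, and let $\rho^{n+2}=R$.

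Cut a fixed open box in $Q_{1/2}^-$ into slabs with volumes proportional to $a_1,\dots,a_l$. If $c_1=c_1(n)$ is small, the $k$th slab contains a large number of disjoint congruent cylinders of total volume exactly $Ra_k$. We thus obtain finitely many disjoint cylinders $\{|X-X_i|<\rho r_i\}\subset Q_{1/2}^-$ and numbers $h_i$ such that $\sum_ih_i\chi_{\{|X-X_i|<r_i\}}$ is equimeasurable with $h$. Put
$$
u(x,t)=\sum_ih_ir_i^2\,u_0\Big(\frac{x-x_i}{r_i},\frac{t-t_i}{r_i^2}\Big),
$$
and define $v$ from $v_0$ in the same way. Then $u$ solves \eqref{main} with $f=Hv$. By \eqref{vblock},
$$
\|\D v\|_\B\le C\big(\|h\|_\B+R^{-1}\|\delta_Rh^*\|_\B\big)\le C\|h\|_\B.
$$
As $u$ has compact support, $u=-\Gamma*Hu$. Hence $\|u\|_{L^1}\le C\|\D v\|_{L^1}\le C\|h\|_\B$. Finally, \eqref{ublock} gives
$$
|\{|\D u|>c\tau\}|\ge c\sum_ir_i^{n+2}|\{h_i\psi_R>\tau\}|\ge c\,|\{h\otimes\psi_R>\tau\}|.
$$
Since a fixed dilation is bounded on $\B$, it follows that $\|h\otimes\psi_R\|_\B\le C\|\D u\|_\B$. Now \eqref{Best} implies \eqref{tensor}.

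\noindent{\bf Step 3: The index is less than $1$.} Let $h$ be supported in $(0,c_1/R^2)$. Applying \eqref{tensor} twice gives $\|h\otimes\psi_R\otimes\psi_R\|_\B\le C_1^2\|h\|_\B$. We have $\psi_R\otimes\psi_R\ge1/R$ on the set $\{1<y_1<R,\ 0<y_2<R/y_1\}$, whose measure is $L=R\log R$. Therefore
$$
\|\delta_Lh\|_\B\le C_1^2R\|h\|_\B\le\frac L2\|h\|_\B,
$$
once $R$ is fixed with $\log R\ge2C_1^2$.

Choose $k_0$ with $|Q_1^-|L^{-k_0}\le c_1/R^2$, and let $k>k_0$. For any $h\in\B$, the function $\delta_{L^k}h$ depends only on the restriction of $h$ to $(0,|Q_1^-|L^{-k})$. To this restriction we apply the last inequality $k-k_0$ times, and then $\|\delta_L\|\le L$ another $k_0$ times. This gives $\|\delta_{L^k}\|\le2^{k_0}(L/2)^k$. The upper index is thus at most $1-\log2/\log L$.
\end{proof}

\section{Nonlinear equations and regularity up to the boundary}
\subsection{Fully nonlinear equations}

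\begin{proof}[Proof of Theorem \ref{main3}]
Let $W=\D u$ and $g=F(D^2u,X)-u_t$. By the equation and \eqref{ell},
\begin{equation}\label{gbound}
|g|\le C\chi_\Lambda\max(1,|W|).
\end{equation}
Given $Q=Q_r(X)\subset Q_1^-$, take $Y$ from Definition \ref{dmo} and let $G=F(\cdot,Y)$. Then
\begin{equation}\label{freeze}
|G(D^2u)-u_t|\le|g|+\beta(\cdot,Y)(1+|W|)\quad\text{in }Q.
\end{equation}

\noindent{\bf Step 1: The decay inequality.} Insert $|W|\le S(r,X)+|W-\Pi(r,X)|$ in \eqref{freeze}. Lemma \ref{fndecay} gives
$$
E(\theta r,X)\le\big(C\theta^\alpha+C_\theta\sigma_0(r)\big)E(r,X)+C_\theta[g]_Q+C_\theta\sigma(r)\big(1+S(r,X)\big).
$$
Choose first $\theta$ and then $r_*$ so that $C\theta^\alpha+C_\theta\sigma_0(r_*)\le1/4$. By \eqref{gbound}, the hypothesis \eqref{hyp} holds for $\Lambda\cap Q_{3/4}^-$, with $\kappa=1$ and the Dini function $C_\theta\sigma$.

\noindent{\bf Step 2: The initial bound.} Let $B=1+\|u\|_{L^\infty(Q_1^-)}+\|g\|_{L^p(Q_1^-)}$, and let $\rho\le1/8$ satisfy $\sigma_0(\rho)\le1$. Apply Theorem \ref{fn}(3), rescaled, to $G-G(0)$. With \eqref{freeze} we find, for $r\le\rho$,
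$$
r^2\|W\|_{L^p(Q_{r/2}(X))}\le CB+C\sigma_0(\rho)r^2\|W\|_{L^p(Q_r(X))}.
$$
Let $\mathcal N<\infty$ be the supremum of the left hand side over all pairs $(r,X)$ with $r\le\rho$ and $Q_{2r}(X)\subset Q_1^-$. For such a pair, $Q_r(X)$ is covered by $C(n)$ cylinders $Q_{r/4}(X_i)$ with $X_i\in Q_r(X)$, and each $(r/2,X_i)$ is again such a pair. Hence $\mathcal N\le CB+C\sigma_0(\rho)\mathcal N$. Fixing $\rho$ small gives $\mathcal N\le CB$. Covering $Q_{3/4}^-$ and using \eqref{gbound} and \eqref{M1}, we obtain
$$
[W]_{Q_{3/4}^-}\le CB\le C\big(1+\|u\|_{L^\infty(Q_1^-)}+\M_p(\chi_\Lambda W,s)\big).
$$

\noindent{\bf Step 3: Conclusion.} Proposition \ref{key} now gives \eqref{nonlinest}. For $q\ge p+1$, Hardy's inequality with exponent $q/p$ gives
$$
\|\M_p(h,\cdot)\|_{L^q}\le\Big(\frac q{q-p}\Big)^{1/p}\|h\|_{L^q}\le(p+1)^{1/p}\|h\|_{L^q}.
$$
Taking $L^q$ norms in \eqref{nonlinest} proves \eqref{nonlinLq}.
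\end{proof}

\subsection{The global estimate}
A Kelvin reflection turns the boundary problem into an interior problem with a Lipschitz coefficient.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $w=u-v$ and $\Lambda=\{u=0\}$. Then $Hw=-f\chi_\Lambda$ in $Q_1^-$, and $w=0$ on $\partial_pQ_1^-$. For $2\le q<\infty$ and a right hand side in $L^q$, the Dirichlet problem with zero data has a unique $W^{2,1}_2$ solution, whose $W^{2,1}_q$ norm is bounded by the $L^q$ norm of the right hand side \cite[Chapter IV, Theorem 9.1]{LSU}. Thus
\begin{equation}\label{global}
\|w\|_{W^{2,1}_q(Q_1^-)}\le C(n,q)\|f\|_{L^q(Q_1^-)}.
\end{equation}
By interpolation for this linear problem, the constant is uniform for $2\le q\le n+4$. This proves the theorem in that range, and also whenever $\D v=0$.

Let $q>n+4$ and $p=n+3$. Multiplying $u$ and $v$ by a constant, we may assume that $\|\D v\|_{L^q(Q_1^-)}=1$. Since $p>n+2$, \eqref{global} with exponent $p$ and the Sobolev embedding give
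\begin{equation}\label{lower}
|w|+|\nabla w|\le C(n)\quad\text{in }Q_1^-.
\end{equation}
Extend $w$ by zero to $t\le-1$. With $\hat x=x/|x|^2$, extend it further by
$$
w(x,t)=-|x|^{2-n}w(\hat x,t)\qquad\text{for }1<|x|<2.
$$
Because $w=0$ on $|x|=1$, the traces of $w$ and $\nabla w$ from the two sides agree. Hence $w\in W^{2,1}_p(B_2\times(-2,0])$. For $|x|>1$ the Kelvin identity gives
$$
|x|^4\Delta w-w_t=-|x|^{2-n}(Hw)(\hat x,t).
$$
Let $\Lambda'$ be the union of $\Lambda$ and $\{(x,t):1<|x|<2,\ (\hat x,t)\in\Lambda\}$. Then
$$
\max(1,|x|^4)\Delta w-w_t=0\quad\text{a.e. outside }\Lambda'.
$$
The coefficient is Lipschitz and lies between $1$ and $16$. For $|x|>1$ we also have
$$|\D w(x,t)|\le C\big(|\D w|+|\nabla w|+|w|\big)(\hat x,t).$$
Since $\D w=-\D v$ a.e. in $\Lambda$, this and \eqref{lower} give $\|\D w\|_{L^q(\Lambda')}\le C(n)$.

Apply \eqref{nonlinLq} to $w$ on the translates $X^0+Q_1^-$, $X^0\in Q_1^-$. It gives $\|\D w\|_{L^q(X^0+Q_{1/2}^-)}\le C(n)$. A number of these smaller cylinders depending only on $n$ covers $Q_1^-$. Since $u=v+w$, the theorem follows.
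\end{proof}

\end{document}
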